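\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\Inc}{\mathit{Inc}}
\newcommand{\Enc}{\mathit{Enc}}

\title{A short proof of the linear lower bound for incrementing\\
a space-optimal counter in the bit-probe model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Raskin's theorem that a counter storing $2^n$ values
in $n$ bits must read at least $\frac n2$ bits during some increment.

As in the original proof, we start from the fact that the increment is an odd
permutation. The new step is to group its inversions $(x,y)$ by the value of
$x\oplus y$. Some group has odd size, so testing membership in it requires
reading all $n$ bits. But two runs of the increment procedure and one more
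read suffice for this test.
\end{abstract}

\section{Introduction}

We study counters that represent the integers $0,\ldots,2^n-1$ by strings of
exactly $n$ bits. Such counters are called \textbf{space-optimal}. The question
is how many bits an increment has to read in the worst case. The model of
computation is the decision assignment tree of [Fredman1978].

The usual binary notation needs $n$ reads. Brodal, Greve, Pandey and Satti
[BGPS2014] found a space-optimal counter that needs $n-1$ reads, for
$n\geqslant4$. With one spare bit, Rahman and Munro [RM2010] bring the cost down
to $\log_2 n+O(1)$. Chakraborty, Das, Kouck\'y and Saurabh [CDKS2017] obtain
logarithmic cost with no spare space over alphabets of odd size. For binary
space-optimal counters, the logarithmic lower bound of Frandsen, Miltersen and
Skyum [FMS1997] was the best available until Raskin [Raskin2017] proved that
$\frac n2$ reads are necessary.

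Raskin's proof is the only one we know of. It balances the decision tree and
shows that the increment translates the faces of the hypercube that correspond
to the leaves. It then factors the increment into two auxiliary permutations,
which enumerate these faces before and after the translation. Finally, it counts
the inversions of each auxiliary permutation for every pair of faces, by a case
analysis based on two coordinates that are free in both.

In this paper we replace these constructions and the case analysis by one
observation: \emph{when the XOR of two strings is known, one read is enough to
compare them}. This reduces the theorem to the fact that a set of odd size
cannot be recognized without reading the whole input.

The plan of counting the inversions of the increment modulo $2$ is Raskin's.
Lemma~\ref{writes} below and the saving of one read through a shared position
also appear in [Raskin2017]. Lemma~\ref{even} is a classical tool from the study
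of evasive properties [BEL1974, RV1976]. Our contribution is the grouping of the
inversions by XOR, together with the test of Lemma~\ref{test}. We prove all three
lemmas here.

Section~2 fixes the definitions and Section~3 describes the idea. Section~4
contains the entire proof. Section~5 is not needed for the main theorem: it
improves the bound by one for even $n$ and treats counters that are not required
to wrap around.

\section{Preliminaries}

\subsection{Algebraic preliminaries}

Let $n\geqslant1$. We write $x_k$ for the bit in position $k$ of a string
$x\in\{0,1\}^n$, and $\oplus$ for bitwise XOR. Strings are ordered
lexicographically: for $x\ne y$, we have $x<y$ exactly when $x$ has a $0$ in the
first position where $x\oplus y$ has a $1$.

An \textbf{inversion} of a permutation $f$ of $\{0,1\}^n$ is a pair $(x,y)$ with
$x<y$ and $f(x)>f(y)$. We use one textbook fact (see, for example,
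[Lauritzen2003]): a cycle of even length is an odd permutation, that is, it has
an odd number of inversions.

\subsection{The model}

\begin{Definition}
A \textbf{space-optimal code} is a bijection
$\Enc\colon\{0,\ldots,2^n-1\}\to\{0,1\}^n$. Its \textbf{increment function}
$\Inc$ maps $\Enc(m)$ to $\Enc((m+1)\bmod 2^n)$.
\end{Definition}

\begin{Definition}
A \textbf{decision assignment tree} (DAT) is a binary tree with a position
attached to each inner node and a set of assignments $x_k:=0$ or $x_k:=1$
attached to each leaf. A \textbf{run} on an input $x$ starts at the root. At an
inner node it reads the indicated bit of $x$ and moves to the child selected by
that bit. At a leaf it applies the assignments to $x$ and outputs the result.
\end{Definition}

\section{The bound and the idea of the proof}

We will prove that if a DAT implements the increment function of a space-optimal
code and reads at most $d$ bits on every input, then $d\geqslant\frac n2$.

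For a permutation $f$ of $\{0,1\}^n$ and a nonzero string $z$, let
\[
A_z=\{\,x\in\{0,1\}^n : (x,\,x\oplus z)\text{ is an inversion of } f\,\}.
\]
The number of inversions of $f$ is $\sum_{z\ne0}|A_z|$. For $f=\Inc$ this number
is odd, so some $A_z$ has odd size, and recognizing this set takes $n$ reads. On
the other hand, once $z$ is fixed, a read of $x$ is also a read of $x\oplus z$.
We can therefore run the DAT on both strings, and we will see that this
recognizes $A_z$ in $2d$ reads.

\section{Counting the inversions with a given XOR}

\subsection{Unread bits}

\begin{Lemma}\label{even}
Suppose that a deterministic procedure decides whether its input belongs to a
set $A\subseteq\{0,1\}^n$, and that it leaves some position unread on every
input. Then $|A|$ is even.
\end{Lemma}

\begin{proof}
Flipping the first unread bit of an input does not change the run. This splits
$A$ into pairs.
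\end{proof}

\begin{Lemma}\label{writes}
If a DAT implements a permutation, then every run writes only to positions that
it has read.
\end{Lemma}

\begin{proof}
Otherwise, flipping a bit that is written but not read gives a second input with
the same output.
\end{proof}

\subsection{Recognizing an inversion}

\begin{Lemma}\label{test}
Suppose that a DAT implements a permutation $f$ with at most $d$ reads, where
$d\geqslant1$. Then, for each fixed $z\neq0$, one can decide whether $x\in A_z$
by reading at most $2d$ positions of $x$.
\end{Lemma}

\begin{proof}
Put $y=x\oplus z$, so that reading $x_k$ also reveals $y_k$. Run the DAT on $x$
and on $y$, and let $R$ be the set of positions read in either run. Both runs
start at the root, so $|R|\leqslant 2d-1$.

The nonzero string $w=f(x)\oplus f(y)$ is now known. Indeed, on $R$ we know both
outputs. Outside $R$ neither run writes, by Lemma~\ref{writes}, so there $w$
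agrees with $z$.

Let $i$ be the position of the first $1$ in $z$, and let $j$ be the position of
the first $1$ in $w$. Then
\[
x\in A_z \quad\Longleftrightarrow\quad x_i=0 \ \text{ and }\ f(x)_j=1,
\]
so reading $x_i$ and $x_j$ completes the test. At most one new position is read:
if $i,j\notin R$, then $w_i=z_i=1$ and $z_j=w_j=1$, which forces $i=j$.
\end{proof}

\begin{Theorem}\label{main}
Every DAT that implements the increment function of a space-optimal code on $n$
bits reads at least $\frac n2$ bits on some input.
\end{Theorem}

\begin{proof}
Let $d$ be the worst-case number of reads. Since $\Inc$ is not the identity,
$d\geqslant 1$ by Lemma~\ref{writes}. Since $\Inc$ is a cycle of length $2^n$, it
has an odd number of inversions, so some $|A_z|$ is odd. Lemmas~\ref{even}
and~\ref{test} give $n\leqslant 2d$.
\end{proof}

\section{Two additions to the bound}

\subsection{Gaining one more read}

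The last read of the test can be avoided in the one case where it affects the
bound.

\begin{Theorem}\label{extra}
The bound $\frac n2$ in Theorem~\ref{main} can be replaced by $\frac{n+1}2$.
\end{Theorem}

\begin{proof}
Let $f=\Inc$, and renumber the positions so that the root reads position $1$. If
$d=1$, then no other position is ever written, so $n=1$ and the bound holds. Let
$d\geqslant2$. It suffices to show that the test of Lemma~\ref{test} reads at
most $2d-1$ positions. This is clear when $|R|\leqslant 2d-2$.

Suppose that $|R|=2d-1$. Then the two runs read sets $R_x$ and $R_y$ of $d$
positions each, and $R_x\cap R_y=\{1\}$. We have $x_1\ne y_1$, since otherwise
the runs would share their second read. Hence $i=1$.

If $f(x)_1=f(y)_1$, then some string $u$ agrees with $f(x)$ on $R_x$ and with
$f(y)$ on $R_y$. Let $x'$ agree with $x$ on $R_x$ and with $u$ elsewhere, and
define $y'$ from $y$ and $R_y$ in the same way. Lemma~\ref{writes} gives
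$f(x')=u=f(y')$, although $x'_1\neq y'_1$. This is impossible, so $j=1$. Thus the
test reads nothing outside $R$.
\end{proof}

In particular, three reads are necessary for $n=4$, which matches the counter of
[BGPS2014].

\subsection{Counters that need not wrap around}

Raskin also shows that the result of incrementing the largest value need not be
prescribed. His counting argument can be phrased as another use of
Lemma~\ref{even}.

\begin{Theorem}[{[Raskin2017]}]\label{wrap}
Let $n\geqslant2$. Suppose that a DAT reads at most $n-2$ bits and implements a
function $g$ that agrees with $\Inc$ except possibly at $\Enc(2^n-1)$. Then
$g=\Inc$.
\end{Theorem}

\begin{proof}
For each $k$, the set $\{x: g(x)_k=1\}$ is recognized by running the DAT and
reading $x_k$, so its size is even. Hence $\bigoplus_x g(x)=0$. Also
$\bigoplus_x\Inc(x)=\bigoplus_x x=0$. These two sums agree in all terms except
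possibly one, so they agree in that term too.
\end{proof}

For $n\geqslant2$, an integer $d<\frac n2$ is at most $n-2$. Therefore
Theorem~\ref{main} also holds for such counters.

\section{Future directions}

Our test runs the increment procedure twice, and this is where the factor $2$ in
the bound comes from. Raskin conjectures that $n-o(n)$ reads are necessary. The
present proof does not settle this. One way to do so would be to associate with
each counter a set of odd size in $\{0,1\}^n$ that can be recognized in $d+o(n)$
reads.

\section{References}

\noindent\textbf{[BEL1974]}
M.~R. Best, P. van Emde Boas, H.~W. Lenstra Jr.
A sharpened version of the Aanderaa--Rosenberg conjecture.
\textit{Report ZW 30/74, Mathematisch Centrum, Amsterdam (1974)}

\smallskip\noindent\textbf{[BGPS2014]}
G.~S. Brodal, M. Greve, V. Pandey, S.~R. Satti.
Integer representations towards efficient counting in the bit probe model.
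\textit{J. Discrete Algorithms 26, 34--44 (2014)}

\smallskip\noindent\textbf{[CDKS2017]}
D. Chakraborty, D. Das, M. Kouck\'y, N. Saurabh.
Optimal quasi-Gray codes: the alphabet matters.
\textit{arXiv:1712.01834 (2017)}

\smallskip\noindent\textbf{[FMS1997]}
G.~S. Frandsen, P.~B. Miltersen, S. Skyum.
Dynamic word problems.
\textit{J. ACM 44, 257--271 (1997)}

\smallskip\noindent\textbf{[Fredman1978]}
M.~L. Fredman.
Observations on the complexity of generating quasi-Gray codes.
\textit{SIAM J. Comput. 7(2), 134--146 (1978)}

\smallskip\noindent\textbf{[Lauritzen2003]}
N. Lauritzen.
Concrete Abstract Algebra.
\textit{Cambridge University Press (2003)}

\smallskip\noindent\textbf{[Raskin2017]}
M. Raskin.
A linear lower bound for incrementing a space-optimal integer representation in
the bit-probe model.
\textit{ICALP 2017, LIPIcs 80, article 88; arXiv:1607.00242}

\smallskip\noindent\textbf{[RM2010]}
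M.~Z. Rahman, J.~I. Munro.
Integer representation and counting in the bit probe model.
\textit{Algorithmica 56, 105--127 (2010)}

\smallskip\noindent\textbf{[RV1976]}
R.~L. Rivest, J. Vuillemin.
On recognizing graph properties from adjacency matrices.
\textit{Theoret. Comput. Sci. 3, 371--384 (1976)}

\end{document}
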